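\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Loc}{\operatorname{Loc}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{On the pseudo-index and the lengths of extremal rays\\ for Fano 4-folds and 5-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tsukioka asked whether the pseudo-index of a Fano manifold is the length of one of its extremal rays, and verified this for Fano 4-folds with a birational contraction. We prove it for all smooth Fano 4-folds, and for every smooth Fano 5-fold which has an extremal ray of fiber type or has no small extremal ray. The main tool is an arithmetic restriction on the rational zeros of the Hilbert polynomial.
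\end{abstract}

\section{Introduction}

Let $X$ be a complex Fano manifold. Its {\it pseudo-index} $i(X)$ is the least value of $-K_X\cdot\Gamma$ for a rational curve $\Gamma\subset X$. Allowing only the curves of an extremal ray $R\subset\NE(X)$, we obtain the {\it length} $\ell(R)$. Put
$$
\ell(X):=\min\{\ell(R)\mid R\mbox{ is an extremal ray}\},
$$
so that $i(X)\leq\ell(X)$. Tsukioka \cite{T} raised the following question.

\medskip
{\bf Problem}: Is $i(X)$ equal to $\ell(X)$?
\medskip

For 3-folds of Picard number two, a positive answer follows from \cite{MM}. The main theorem of \cite{T} gives a positive answer for 4-folds with a birational elementary contraction. We remove this hypothesis and extend the result to dimension five.

\begin{theo}\label{main}
The equality $i(X)=\ell(X)$ holds for
\begin{enumerate}
\item every smooth Fano 4-fold;
\item every smooth Fano 5-fold with an extremal ray of fiber type;
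\item every smooth Fano 5-fold without small extremal rays.
\end{enumerate}
\end{theo}

One case remains undecided in dimension five: all the extremal rays are birational and at least one is small. There $\ell(X)\leq 2$, so the only possible failure is $(i(X),\ell(X))=(1,2)$. We make no claim in higher dimensions.

\medskip
{\it Remark.} Tsukioka also conjectured that $\rho(X)(\ell(X)-1)\leq\dim X$. This is known in dimension at most four (see \cite{Fu}, Conjecture 1.2 and the discussion after it). The same inequality for $i(X)$ holds in dimension five by \cite{ACO}, so it now follows for the 5-folds in Theorem \ref{main}. The cones of Fano 5-folds with $i(X)\geq 2$ are described in \cite{CO}. That description is not available to us, since $i(X)\geq 2$ is what has to be proved.
\medskip

Like that of Mori and Mukai, our method is largely numerical. An adjoint fibration is known to produce linear factors of the Hilbert polynomial (\cite{BLS}, Theorem 6.1). We show that such factors persist when a Brauer class obstructs the polarization. They give rational zeros of the Hilbert polynomials of the targets of the other contractions, and integrality leaves very few possibilities for these zeros. For Picard number at least three we study divisors containing few numerical classes of curves, in the manner of \cite{Cas} and \cite{CO}.

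Section \ref{prelim} contains preliminaries on contractions and rational curves, and Section \ref{hilbert} treats the Hilbert polynomial. Section \ref{fiber} deals with manifolds having only rays of fiber type, which completes dimension four. The remaining 5-folds are treated in Sections \ref{two} and \ref{three}. Theorem \ref{main} is deduced in Section \ref{proof}.

\medskip
{\it Notation and conventions.}
The {\it degree} of a curve is its anti-canonical degree, and a {\it $K$-line} is a rational curve of degree one. The contraction of a ray $R_i$ is $\pi_i:X\to Y_i$, with exceptional locus $E_i$ (equal to $X$ for fiber type). Its {\it type} is $(\dim E_i,\dim\pi_i(E_i))$. The plane spanned by $R_i$ and $R_j$ is $\Lambda_{ij}$. It meets $\NE(X)$ in $R_i+R_j$, so three distinct extremal rays are linearly independent. For closed $B\subset X$, the span in $N_1(X)$ of the curves of $B$ is $N_1(B,X)$. For a family $V$ of rational curves, $\Loc(V)$ is the union of its members, and $\Loc(V)_B$ is the union of those meeting $B$.

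Divisors on the target of a contraction are identified with their pull-backs. We write $\chi$ for the polynomial on $\Pic(X)_\Q$ which extends the Euler characteristic. Since $R\pi_*\OO_X=\OO_Y$ for every contraction $\pi:X\to Y$, it restricts to the corresponding polynomial of $Y$.

\section{Contractions and unsplit families}\label{prelim}

Unless stated otherwise, $X$ is from now on a Fano manifold with
$$
n:=\dim X\in\{4,5\},\qquad \rho(X)\geq 2,\qquad \ell(X)\geq 2 .
$$
Families of $K$-lines are unsplit, and so are families of degree at most 3 in an extremal ray. We use the following known facts.

\begin{itemize}
\item[(A)] (\cite{Ko} II.1, IV.2.6; \cite{ACO} Section 5.) An unsplit family $V$ of degree $d$ has dimension at least $n+d-3$, and $\dim\Loc(V)+\dim\Loc(V)_x\geq n+d-1$ for $x\in\Loc(V)$. Every curve in $\Loc(V)_B$ is numerically $\alpha C+\beta f$, where $[f]\in V$, $C$ is an effective cycle in $B$, and $\alpha\geq 0$.

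\item[(B)] (\cite{Wi}, \cite{An}, \cite{AW1}.) A component $F$ of a non-trivial fiber of $\pi_i$ satisfies $\dim F+\dim E_i\geq n+\ell(R_i)-1$. So for $n=5$ the birational types are $(4,0)$, $(4,1)$, $(4,2)$ and $(3,0)$. Near a one-dimensional fiber, $\pi_i$ is a smooth $\PP^1$-fibration. If $\pi_i$ is smooth, then $Y_i$ is Fano (\cite{KMM} Corollary 2.9).

\item[(C)] (\cite{Cas} Lemmas 3.9, 3.10.) Let $X\to Z$ contract a face spanned by rays of fiber type. Then $Z$ is factorial with canonical singularities, and a prime divisor not dominating $Z$ is the pull-back of a prime divisor. Moreover $Z$ is smooth if $\dim Z=2$, and has isolated singularities if $\dim Z=3$.

\item[(D)] (\cite{Ka}; see also \cite{AW2}.) Consider a $K$-negative elementary contraction from a smooth projective 4-fold to a 3-fold. If a two-dimensional fiber contains no $K$-line, then it is $\PP^2$ and the 3-fold is smooth at its image.

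\item[(E)] (\cite{An} Theorem 2.1.) Let $n=5$, let $R_i$ be divisorial, and write $K_X=K_{Y_i}+aE_i$. Since $\ell(R_i)\geq2$, Ando's list of general fibers gives $a\in\{1,2,3\}$ in type $(4,1)$. In type $(4,2)$ it gives $a=2$, and the general fiber, polarized by $-E_i$, is $(\PP^2,\OO(1))$.

\item[(F)] (\cite{AW1} Theorem 4.1.) Consider a contraction of a smooth quasi-projective variety on whose fibers $-K$ is numerically twice a relatively ample line bundle. Near a two-dimensional fiber, it is a smooth blow-up of codimension 3 if it is birational, and a quadric bundle if its relative dimension is 2.
\end{itemize}

Since $Z$ in (C) is canonical, a covering family of rational curves on $Z$ has anti-canonical degree at least 2.

If $R_i$ is of fiber type with relative dimension at most 2, its general fiber is $\PP^1$, $\PP^2$ or $\PP^1\times\PP^1$. In this case, and in type $(4,2)$ on a 5-fold, $f_i$ denotes a line in a general non-trivial fiber, and $\lambda_i\in\{2,3\}$ its degree. In the other cases $f_i$ is any rational curve in $R_i$. In relative dimension one, (B) and (C) show that $\pi_i$ is smooth outside a closed subset of $Y_i$ of dimension at most $n-4$.

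Our first lemma is the bend-and-break argument of \cite{T} Section 2.

\begin{lem}\label{bb}
Let $\pi:X\to Y$ be birational with exceptional locus $E$, let $V$ be an unsplit family, and let $y,y'\in Y$, possibly equal. Only finitely many members of $V$ not contained in $E$ pass through two distinct points lying over $y$ and $y'$. In particular, if $\Loc(V)\not\subset E$ and $\dim V>2\dim\pi(E)$, the general member meets $E$ in at most one point.
\end{lem}
\begin{proof}
Otherwise, after a base change, we get a $\PP^1$-bundle over a complete curve with a generically finite map to $Y$ which contracts two distinct sections. But the contracted locus of such a map is empty or a single section (\cite{T} Lemma 1).
\end{proof}

The next lemma is a variant of \cite{T} Proposition 2.

\begin{lem}\label{point}
{\rm (i)} Let $X$ be any Fano manifold of dimension at least 3, and let an elementary contraction $\pi$ send a prime divisor $F$ to a point. Suppose that another elementary contraction $\varphi:X\to Z$ is a smooth $\PP^1$-fibration, with fiber $f$. Then $\rho(X)=2$, and there is a Cartier divisor $D$ with $D|_F\equiv0$ and $D\cdot f=2$.

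{\rm (ii)} Under our standing assumptions, if an elementary contraction sends a divisor to a point, then $\rho(X)=i(X)=\ell(X)=2$.
\end{lem}
\begin{proof}
(i) The map $F\to Z$ is finite and surjective, so $\rho(X)=2$. Let $\Sigma$ be the ruled surface over a general complete intersection curve in $Z$. If $\pi$ is birational, $F|_\Sigma$ is a section by \cite{T} Lemma 1. Then $F\simeq Z$, and we take $D=2(F-\varphi^*(F|_F))$. Otherwise $\pi$ maps to a curve, and $(F|_\Sigma)^2=0$. The only isotropic directions in $N^1(\Sigma)$ are those of $f$ and $K_{X/Z}|_\Sigma$, so we may take $D=-K_{X/Z}$.

(ii) Some other ray is positive on the contracted divisor $F$. Its fibers meet $F$ in finite sets, so it gives a smooth $\PP^1$-fibration. Thus $\ell(X)=2$ and (i) applies. Both $D$ and $-K_X-D$ are positive on every non-extremal curve, so there is no $K$-line.
\end{proof}

\begin{lem}\label{sat}
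Let $\varphi:X\to Z$ be elementary of fiber type, with relative dimension at most 2. Let $V$ be a family of $K$-lines $\Gamma$ with $-K_Z\cdot\Gamma=1$, and put $G=\Loc(V)$. Then $\varphi(G)\neq Z$, and $G$ contains a curve contracted by $\varphi$.
\end{lem}
\begin{proof}
The first assertion holds because $Z$ is canonical. By (A), $\dim G\geq n-2$. This gives the second assertion in relative dimension 2.

In relative dimension 1, the relative tangent bundle extends to a map $\OO_X(-K_{X/Z})\to T_X$. Its source has degree zero on $\Gamma$. It therefore induces, locally near the maps belonging to $V$, a vector field on the scheme $\operatorname{Hom}(\PP^1,X)$. In characteristic zero a derivation preserves the minimal primes, so this field is tangent to each reduced irreducible component. Hence the foliation by the fibers of $\varphi$ is tangent to $G$. If $\varphi|_G$ were finite, a general point of $G$ would lie on a smooth fiber. That fiber would be contained in $G$, a contradiction.
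\end{proof}

\section{Zeros of the Hilbert polynomial}\label{hilbert}

\begin{lem}\label{root}
Let $Z$ be a projective Gorenstein variety of dimension $d$ with $\chi(\OO_Z)=1$. Suppose that $\chi(\frac jrK_Z)=0$ for coprime positive integers $j$ and $r$. Then $r-j$ divides $\operatorname{lcm}(1,\dots,d)$. In particular, for $j=1$,
\begin{equation}\label{list}
r\in\{2,3,4,7\}\ \mbox{ if } d\leq3,\qquad r\in\{2,3,4,5,7,13\}\ \mbox{ if } d=4.
\end{equation}
\end{lem}
\begin{proof}
We have $\chi(tK_Z)=1+\sum_{k=1}^d a_k\binom tk$ with $a_k\in\Z$. By Serre duality, $t=(r-j)/r$ is a zero. Suppose that a power of a prime $p$ exceeds $d$ and divides $r-j$. Then $\binom tk=\frac tk\binom{t-1}{k-1}\in p\Z_p$ for $1\leq k\leq d$, so $\chi(tK_Z)\equiv1 \pmod p$, a contradiction.
\end{proof}

\begin{prop}\label{zero}
Let $\varphi:X\to Z$ be elementary of fiber type, with relative dimension at most 2. Let $f$ be a line in a general fiber, of degree $\lambda$. Then $\chi$ takes a constant value $c$ on the hyperplane $\{D\cdot f=-1\}\subset\Pic(X)_\Q$, and the value $-c$ on $\{D\cdot f=1-\lambda\}$. If $n=4$ or $\lambda=2$, then $c=0$.
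\end{prop}
\begin{proof}
The difficulty is that the hyperplane need not contain an integral class.

{\it Step 1. $Z$ is smooth if $n=4$, and has isolated singularities if $n=5$.} By (B), (C) and (D), only type $(5,4)$ needs an argument. Let $Z'$ be a general hyperplane section and $X'=\varphi^{-1}(Z')$. The contraction $X'\to Z'$ is a smooth $\PP^1$-fibration apart from finitely many two-dimensional fibers, and contracts no $K$-line. A birational extremal ray of $X'$ over $Z'$ would be small, contrary to the inequality in (B). So $X'\to Z'$ is elementary, and $Z'$ is smooth by (D).

{\it Step 2. The fibers are integral outside codimension 2 in $Z$.} We may assume that the relative dimension is 2, and work on the smooth 3-fold over a general complete intersection curve. Limits of the lines $f$ are irreducible, and have intersection number zero with each component of a fiber. So they are contained in every component which they meet. By specialization, chains of them connect any two points of a fiber. Hence the fibers are irreducible. They are reduced because a del Pezzo fibration over a curve has a section.

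{\it Step 3.} The class $\OO(1)=-K/\lambda$ on the geometric generic fiber is Galois invariant. The fraction field of the strict henselization of $Z$ at a point of codimension one has trivial Brauer group. So $\OO(1)$ is a line bundle over this field, and it extends over the henselization, uniquely by Step 2. Thus $\OO(1)$ is a section of $R^1\varphi_*\mathbb{G}_m$ over an open set of $Z_{\rm reg}$ with complement of codimension at least 2. Its obstruction in $H^2(-,\mathbb{G}_m)$ extends to $Z_{\rm reg}$ by purity, and is the class of a Severi--Brauer scheme $P\to Z_{\rm reg}$ by Gabber's theorem (\cite{CTS} Sections 3.7, 4.2).

The obstruction vanishes on $P$. Hence the smooth variety $X\times_ZP$ has a divisor $N$ inducing $\OO(1)$ on the general fiber over $P$. By (C) and Step 2 every vertical divisor comes from $P$, so $-K_X\equiv\lambda N$ over $P$.

{\it Step 4.} Let $Z'=Z$ if $n=4$, and let $Z'$ be a general very ample divisor if $n=5$. Let $X'$ and $P'$ be the restrictions to $Z'$, and put $X''=X'\times_{Z'}P'$. By relative Kodaira vanishing, all direct images of $\OO_{X''}(-N)$ on $P'$ are zero. So $\chi(X'',M-N)=0$ for $M\in\Pic(P')$, and therefore for $M\in\Pic(P')_\Q$. A class $D$ with $D\cdot f=-1$ pulls back to a class of this form. Since $X''\to X'$ is a Severi--Brauer scheme, $\chi(X',D)=0$.

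This settles $n=4$. For $n=5$ it says that $\chi(D)=\chi(D-Z')$ for every very ample $Z'$, so $\chi$ is constant on the hyperplane. The other assertions follow from Serre duality.
\end{proof}

\section{Case of Fano manifolds with only rays of fiber type}\label{fiber}

\begin{prop}\label{allfiber}
If all extremal rays of $X$ are of fiber type, then $i(X)=\ell(X)$.
\end{prop}
\begin{proof}
Let $R_1,\dots,R_k$ be the rays and $d_1,\dots,d_k$ their relative dimensions. Then $\sum d_i\leq n$ (\cite{Wi} Theorem 2.2). By Lemma \ref{point} we may assume $d_i\leq n-2$. Suppose that $\Gamma$ is a rational curve of degree less than $\ell(X)$.

When the $f_i$ are linearly independent, let $w_i$ be the dual basis and write $\Gamma\equiv\sum x_if_i$. The $x_i$ are non-negative and at least two are positive. Let $X\to Z_i$ contract all the rays except $R_i$. Then $\rho(Z_i)=1$ and $w_i$ is ample on $Z_i$.

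{\it Step 1. We may assume $d_i\leq2$ for all $i$.} Suppose that $n=5$ and $d_1=3$. Then $k\leq3$, so the $f_i$ are independent. For $j\neq1$, the variety $Z_j$ is $\PP^1$ or $\PP^2$ by (C), and $w_j=\OO(1)/m$ for a positive integer $m$. Proposition \ref{zero} gives $\chi(-w_j)+\chi((1-\lambda_j)w_j)=0$. If $m\geq2$, the first term is positive and the second non-negative. So $m=1$ and $x_j\in\Z$ for all $j\neq 1$. This forces $\deg\Gamma\geq\ell(X)$, a contradiction.

Now Proposition \ref{zero} applies to all rays, with constants $c_i$. Hyperplanes belonging to different rays intersect, so $c_i=c_j=-c_i$. Thus
\begin{equation}\label{vanish}
\chi(D)=0\quad\mbox{whenever } D\cdot f_i=-1\mbox{ or }D\cdot f_i=1-\lambda_i\mbox{ for some } i.
\end{equation}
For $i\neq j$ put $r_{ij}=-K_{Y_i}\cdot f_j\geq2$. By Lemma \ref{root}, $r_{ij}$ is in the list (\ref{list}).

{\it Step 2. The $f_i$ are linearly independent.} We may assume $k\geq4$. By Serre duality on $Y_i$, the restriction of $\chi$ to $\Pic(Y_i)_\Q$ vanishes on the hyperplanes $D\cdot f_j=-1$ and $D\cdot f_j=1-r_{ij}$, for $j\neq i$. Hyperplanes with different $j$ are not parallel. Counting linear factors, we get
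$$
\sharp\{j\mid r_{ij}\neq2\}\leq\dim Y_i-(k-1).
$$
If $k=n$, or if $d_i=2$, the right side is zero and $\lambda_j=2$ for $j\neq i$. Then $K_{X/Y_i}$ vanishes on all $f_j$ except $f_i$, and independence follows.

There remains the case $n=5$, $k=4$, with all $d_i=1$. Put $a_{ij}=r_{ij}-2=K_{X/Y_i}\cdot f_j\geq0$. For each $i$ at most one $a_{ij}$ is non-zero. After renumbering, a linear relation reads $b_1f_1+b_3f_3\equiv b_2f_2+b_4f_4$ with all $b_i>0$. Intersecting with $K_{X/Y_1}$ gives first $a_{13}>0$, and then $a_{13}=2b_1/b_3$. Likewise $a_{31}=2b_3/b_1$, so $a_{13}a_{31}=4$.

On the other hand, put $u_i=(D-K_X/2)\cdot f_i$. Since $\chi$ is odd in $D-K_X/2$, we have $\chi=u_1u_2u_3u_4u$ with $u$ a linear form in $D-K_X/2$. On $u_1=1$, the form $u$ vanishes along $u_3=-a_{13}$. So $u$ is proportional to $u_3+a_{13}u_1$, and similarly to $u_1+a_{31}u_3$. Hence $a_{13}a_{31}=1$, a contradiction.

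{\it Step 3. After renumbering, $\Gamma$ is a $K$-line of class $(f_1+f_2)/4$.} Write $-K_{Z_i}=r_iw_i$. Then $r_ix_i\in\Z$, and $r_i$ is in the list (\ref{list}). If $\lambda_i=3$, we also have $\chi(-2w_i)=0$, and Lemma \ref{root} leaves only $r_i\in\{3,4,5\}$.

Suppose that $\deg\Gamma=2$. Then all $\lambda_i$ equal 3, so $k=2$, $\dim Z_i=n-2$ and $r_i\in\{3,4\}$. The equation $3x_1+3x_2=2$ forces $r_i=3$ and $x_i=1/3$. For $n=4$ this gives a curve of anti-canonical degree one on $Z_1=\PP^2$. For $n=5$, (\ref{vanish}) and duality give
$$
\chi(xw_1+yw_2)=(x+1)(x+2)(y+1)(y+2)\bigl(\alpha(2x+3)+\beta(2y+3)\bigr),
$$
where $\beta\neq0$ because $\dim Z_2=3$. Then $\chi(K_{Z_1}/2)\neq0$, contrary to Serre duality on the 3-fold $Z_1$.

So $\sum\lambda_ix_i=1$. Suppose that $\lambda_i=3$ and $x_i>0$. Then $x_i$ is $1/4$ or $1/5$, and there is only one such $i$. If $x_i=1/4$, the other $x_j$ add up to $1/8$, but no $r_j$ is divisible by 8. If $x_i=1/5$, they add up to $1/5$, but $r_j\neq5$ since $\dim Z_j\leq\dim Y_i\leq3$.

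Hence $\lambda_i=2$ whenever $x_i>0$, and $\sum x_i=1/2$. Each $x_i$ is less than $1/2$, so by (\ref{list}) it has odd denominator or equals $1/4$. It follows that two of them equal $1/4$, say $x_1$ and $x_2$, and that $r_1=r_2=4$.

{\it Step 4.} The number $-K_{Y_1}\cdot\Gamma=r_{12}/4$ is an integer, so it is 1. Likewise $-K_{Y_2}\cdot\Gamma=1$, and also $-K_{Z_1}\cdot\Gamma=1$. Let $V$ be a family containing $\Gamma$, and put $G=\Loc(V)$. Then $G$ dominates neither $Y_1$ nor $Z_1$. If it were a divisor, it would be trivial on all the rays. Hence $\dim G=n-2$, and $\dim\Loc(V)_x\geq2$ for all $x\in G$.

By Lemma \ref{sat}, $G$ contains curves $C_1$ and $C_2$ with classes in $R_1$ and $R_2$. No $\Loc(V)_x$ contains $C_1$, and each component of $\Loc(V)_x$ contains $x$. So these components move as $x$ runs through $C_1$, and $\dim\Loc(V)_{C_1}\geq3$. Thus $n=5$ and $G=\Loc(V)_{C_1}$. By (A), $f_2\equiv\alpha f_1+\beta\Gamma$ with $\alpha\geq0$. This contradicts $f_2\equiv4\Gamma-f_1$.
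\end{proof}

Together with \cite{T} Theorem 1, this proves Theorem \ref{main} for 4-folds.

\section{Case of Fano 5-folds with Picard number two}\label{two}

In this section $n=5$ and $\rho(X)=2$. The contraction $\pi:X\to Y$ of $R_1$ is birational with exceptional locus $E$, and $\varphi:X\to Z$ contracts $R_2$. In each proof we suppose that $\Gamma$ is a $K$-line and derive a contradiction. Write $-K_X=M+M'$ with ample $\Q$-divisors $M$ on $Z$ and $M'$ on $Y$. Then
\begin{equation}\label{frac}
0<M\cdot\Gamma<1 .
\end{equation}

\begin{lem}\label{lef}
Let $\varphi$ be of type $(5,4)$ or $(5,3)$. Suppose that $\varphi$ maps a subvariety $F$ of a fiber of $\pi$ bijectively onto a divisor $D$. Then $X$ has no $K$-line.
\end{lem}
\begin{proof}
The variety $Z\setminus D$ is affine; let $U$ be its inverse image. The locus $Z_k$ of fibers of dimension $k$ satisfies $\dim Z_k+2k\leq7$, by (C). The Leray spectral sequence and Artin vanishing (\cite{La} Theorem 3.1.13) give $H^8(U,\Z)=0$. By duality $H_2(X,\varphi^{-1}(D);\Z)=0$. Since $F\to D$ is a homeomorphism, there is $\zeta\in H_2(F,\Z)$ with $\varphi_*\zeta=\varphi_*\Gamma$. Then $M\cdot\Gamma=M\cdot\zeta=-K_X\cdot\zeta$ is an integer, contrary to (\ref{frac}).
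\end{proof}

\begin{prop}\label{small}
If $\pi$ is small and $\varphi$ is of fiber type, then $X$ has no $K$-line.
\end{prop}
\begin{proof}
Let $F$ be a component of $E$. It is a 3-fold contracted to a point, so $\dim Z\geq3$. No rational curve of degree at most 3 in $R_2$ meets $F$ in two distinct points. Indeed, the space of maps $\PP^1\to X$ sending $0$ and $\infty$ into $F$ would have dimension at least $5+2-4=3$ there, contrary to Lemma \ref{bb}.

Suppose that $\dim Z=4$. The finite map $F\to D:=\varphi(F)$ is then injective outside a subset of dimension at most one. The Cartier divisor $D$ is Cohen--Macaulay, so its analytic germs are connected in codimension one \cite{Ha}. Hence $F\to D$ is bijective, and Lemma \ref{lef} applies.

Suppose that $\dim Z=3$. By (\ref{frac}), it suffices to show that $M$ is an integral class. This is clear if the finite map $F\to Z$ has degree one, which is the case when the general fiber is $\PP^2$. Assume that the degree is larger, so that the general fiber is a quadric. We shall descend $-K_X|_F$ to $Z$.

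{\it Step 1.} Remove from $Z$ the finitely many singular points and images of 3-dimensional fibers, obtaining $Z^*$. Put $X^*=\varphi^{-1}(Z^*)$. Its complement has codimension at least 2, so $X^*$ and $Z^*$ are simply connected. Applying (F) to $X^*\times_ZP\to P$, with $P$ as in Proposition \ref{zero}, we see that $X^*$ is \'etale locally a quadric bundle over $Z^*$. The polar form defines a Cartier divisor $\mathcal{D}\subset X^*\times_{Z^*}X^*$. It consists of the pairs of points which coincide or span a line in the fiber. The divisor $2\mathcal{D}+pr_1^*K_X+pr_2^*K_X$ is locally trivial over $Z^*$, so it comes from $\Pic(Z^*)=\Pic(Z)$.

{\it Step 2.} Let $T\to Z$ be the normal Galois closure of $F\to Z$, with group $\mathcal{G}$ and projection $\tau:T\to F$. For $g\in\mathcal{G}$, let $T_g$ be the closure of the set of points $t$ over $Z^*$ with $\tau(gt)=\tau(t)$. No line in a fiber meets $F$ twice. So if $T_g\neq T$, then over $Z^*$ it is the support of $(\tau,\tau g)^*\mathcal{D}$.

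By Step 1, these divisors are $\Q$-linearly equivalent to the pull-back of a single class on $Z$, which is zero or ample. If it were zero, the stabilizer of a point over $Z^*$ would fix all conjugates of $\tau$ and so be trivial. Then $T$ would be a non-trivial \'etale cover over $Z^*$, which is impossible. Hence each $T_g$ equals $T$ or supports an ample divisor.

{\it Step 3.} Put $N=\tau^*\OO(-K_X)$. Some power $N^s$ comes from $Z$, and is thereby $\mathcal{G}$-linearized. The isomorphisms of fibers of $g^*N$ and $N$ which are compatible with this linearization form an \'etale $\mu_s$-cover of $T$. Over $T_g$ it has the section given by the identity of the fiber of $-K_X$ at $\tau(t)$. The inverse image of $T_g$ in a connected component of the cover is connected. So this section extends uniquely to an isomorphism $\theta_g:g^*N\to N$.

The isomorphisms $\theta_{gh}$ and $\theta_h\circ h^*\theta_g$ differ by a constant. They agree at the points of $T_h\cap h^{-1}T_g$ over $Z^*$, and such points exist because this intersection has positive dimension. Thus the $\theta_g$ linearize $N$, and the stabilizers act trivially on its fibers over $Z^*$. By Kempf's lemma (\cite{DN} Th\'eor\`eme 2.3), $N$ descends to $Z^*$. Since $Z$ is factorial, $M$ is integral.
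\end{proof}

From now on $\pi$ is of type $(4,1)$ or $(4,2)$. Then $E\cdot R_2>0$.

\begin{prop}\label{large}
If $\pi$ is of type $(4,2)$ and $\varphi$ is of type $(5,2)$ or $(4,1)$, then $X$ has no $K$-line.
\end{prop}
\begin{proof}
Put $B=\varphi(E_2)$ and $j=\dim B$. The intersection of $E_2$ with a fiber of $\pi$ is finite over $B$, and $E_2$ is $\pi$-ample if $j=1$. So the non-trivial fibers of $\pi$ have dimension 2. By (F), $Y$ is smooth and $\pi$ blows up a smooth surface $S$. Moreover $\mathcal{P}=(E\cap E_2)_{\rm red}$ is a $\PP^j$-subbundle of $E\to S$. For $j=1$ this holds because it contains no fiber and, by Lemma \ref{bb}, meets a general $f_1$ in one point.

Take $j+1$ general very ample divisors from $Z$, together with $E_2$ if $j=1$. These three divisors on $X$ have no common point. Their images are ample divisors on $Y$ whose intersection is therefore $S$, as a set. By the Lefschetz theorem for local complete intersections (\cite{GM} Part II, 1.2), $S$ is simply connected and $H_2(S,\Z)\to H_2(Y,\Z)$ is onto. Hence so is $H_2(E,\Z)\to H_2(X,\Z)$.

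Put $L=M/2$, so that $L\cdot f_1=1$. Over any curve in $S$, both $L^{j+1}$ and $K_{\mathcal{P}/S}^{j+1}$ vanish on $\mathcal{P}$. Therefore $-K_{\mathcal{P}/S}\equiv(j+1)L|_{\mathcal{P}}$. By adjunction, a general fiber of $\mathcal{P}\to B$ is \'etale over $S$, so its components are sections. Now $H_2(E,\Z)$ is generated by $f_1$ and the homology of such a section, on which $L$ vanishes. Thus $L\cdot\Gamma\in\Z$, contrary to (\ref{frac}).
\end{proof}

In the remaining cases $f_2$ is a line, of degree $\lambda=\lambda_2$. Let $H\in\Pic(Y)_\Q$ satisfy $H\cdot f_2=1$. Put $e=E\cdot f_2$ and $L=eH-E\in\Pic(Z)_\Q$. With $a$ as in (E),
\begin{equation}\label{shift}
\begin{gathered}
-K_X=\lambda H+aL,\qquad -K_Y=(\lambda+ae)H,\\
\chi(tH+jE)=\chi(tH)\quad(j=0,\dots,a).
\end{gathered}
\end{equation}
The last identity holds because $R\pi_*\OO_X(jE)=\OO_Y$, by Kawamata--Viehweg vanishing.

Suppose moreover that $\pi$ is of type $(4,2)$ and $\lambda=2$. Then $\Phi(t):=\chi((t-e-1)H)$ is an odd quintic with leading coefficient $H^5/120$, and
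\begin{equation}\label{phi}
\Phi(e+1)=1,\quad \Phi(e)=\chi(-H),\quad \Phi(1)=\chi(-L),\quad \Phi(1-e)=\chi(-2L).
\end{equation}
Let $H_0=mH$ be the ample generator of $\Pic(Y)$, and write $-K_Y=\iota H_0$. Then $\Pic(X)=\Z H_0\oplus\Z E$. From $(\iota H_0-2E)\cdot\Gamma=1$ and $0<H\cdot\Gamma<1/2$ we get
\begin{equation}\label{lattice}
\iota m=2e+2,\qquad \iota\mbox{ is odd},\qquad m\geq3.
\end{equation}

\begin{prop}\label{divfib}
If $\varphi$ is of type $(5,4)$ or $(5,3)$, then $X$ has no $K$-line.
\end{prop}
\begin{proof}
Let $F$ be a general fiber of $\pi|_E$. Suppose that $e\geq2$. A general $f_2$ meets $E$ in $e$ distinct points, so Lemma \ref{bb} shows that $\pi$ is of type $(4,2)$ and $\lambda=2$. Then $\chi(-H)=0$ by Proposition \ref{zero}, and $2e+1$ divides 60 by Lemma \ref{root}. So in all cases $e\in\{1,2,7\}$.

\medskip
{\it Case $e=1$.} The numbers $H\cdot\Gamma$ and $L\cdot\Gamma$ lie strictly between 0 and 1, and differ by the integer $E\cdot\Gamma$. So $E\cdot\Gamma=0$ and $L\cdot\Gamma=1/(\lambda+a)$. By relative vanishing $\chi(-E)=0$. Hence (\ref{shift}) and Proposition \ref{zero} give
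\begin{equation}\label{Lzero}
\chi(-L)=\chi(-H)=\chi(-E)=0 .
\end{equation}
We have $-K_Z=\kappa(\lambda+a)L$ with $\kappa=-K_Z\cdot\Gamma$. By (\ref{list}), $\kappa=1$. Let $V$ be a family containing $\Gamma$, with locus $G$. By Lemma \ref{sat}, $G$ contains a curve of $R_2$, so it meets $E$. The members of $V$ which meet $E$ are contained in $E$.

Let $\pi$ be of type $(4,1)$. For $x\in G\cap E$, the set $\Loc(V)_x\subset E$ is finite over the curve $\pi(E)$. By (A), $G$ is a divisor, so $G=\varphi^*D$ for an ample divisor $D$. We claim that $G\cap E$ contains a curve $C$ of $R_2$. This is clear if $\dim Z=3$. If $\dim Z=4$, take a second general fiber $F'$. The ample divisors $D$, $\varphi(F)$ and $\varphi(F')$ have a common point. The fiber of the birational map $E\to Z$ over it is connected and has at least two points, which proves the claim. Now $\Loc(V)_C\subset E$ contains a surface, and hence a curve of $R_1$. By (A), $E$ is non-negative on that curve, a contradiction.

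Let $\pi$ be of type $(4,2)$. If $\lambda=3$, then $\dim Z=3$ and $-K_Z=5L$, contrary to (\ref{list}). So $\lambda=2$, and $-K_Z=4L$ generates $\Pic(Z)$. By (\ref{phi}), $\chi(-2L)=0$. By duality the zeros of $\chi(tL)$ are $-1,-2,-3$, the middle one being double if $\dim Z=4$. Thus on $Z$ we have $L^3=1$ or $L^4=2$, respectively. In both cases every divisor on $Z$ has $L$-degree divisible by 4.

If $\dim Z=3$, this fails for $\varphi_*F$, whose degree is 1. If $\dim Z=4$, choose $\Gamma\subset E$, and let $W$ be the component of $\pi^{-1}(\pi(\Gamma))$ dominating $\pi(\Gamma)$. Only finitely many fibers of $\pi$ have dimension 3, so by (F) the general fiber of $W$ is a plane. Since $4H$ is Cartier, $H\cdot\pi(\Gamma)=1/4$. The degree of $\varphi_*W$ is then
$$
(H-E)^3\cdot W=\tfrac34-E^3\cdot W\notin\Z ,
$$
a contradiction.

\medskip
{\it Case $e=2$.} By (\ref{lattice}), $m=6$, so $L_0=3L$ generates $\Pic(Z)$. Write $-K_Z=sL_0$, let $d$ be the top self-intersection of $L_0$ on $Z$, and put $p(t)=\chi(tL_0)$. By (\ref{phi}),
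\begin{equation}\label{third}
p(-1/3)+p(-2/3)=0 .
\end{equation}
Also $p(0)=1$, $p(-1)=\dots=p(1-s)=0$ and $p(-s-t)=\pm p(t)$. If $s\geq\dim Z$, all zeros of $p$ are real and at most $-1$, contrary to (\ref{third}). For $1<s<\dim Z$, equation (\ref{third}) determines $d$:
$$
\begin{array}{c|c|c}
(\dim Z,s)&p(t)&d\\ \hline
(4,2)&(t+1)^2(1+dt(t+2)/24)&270/7\\
(4,3)&(t+1)(t+2)(1+dt(t+3)/12)/2&189/17\\
(3,2)&(t+1)(1+dt(t+2)/6)&9
\end{array}
$$

If $\dim Z=4$, we conclude that $s=1$, so $E\in|-K_{X/Z}|$. Let $Z^0$ be the open set over which $\varphi$ is smooth. It is simply connected, since its inverse image has complement of codimension at least 2. The discriminant of $E$ is a non-zero regular function on $Z^0$, hence a constant. So $E$ gives a connected \'etale double cover of $Z^0$, which is absurd.

If $\dim Z=3$, then $\varphi_*F\in|kL_0|$ with $kd=L_0^2\cdot F=9$. For $s=1$, the integer $\chi(-K_Z)=d/2+3$ would make $d$ even. So $s=2$, $d=9$ and $k=1$. Thus $F=\PP^2$ is the normalization of the Gorenstein surface $D=\varphi(F)$. The sheaf $\omega_D=\OO_D(-L_0)$ pulls back to $\OO(-3)=\omega_F$, so the conductor is trivial. Hence $F\simeq D$, and Lemma \ref{lef} applies.

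\medskip
{\it Case $e=7$.} Now $m=16$, and $L_0=16L=7H_0-16E$ generates $\Pic(Z)$. Write $-K_Z=sL_0$ and $\beta=H_0^2E^3$. We have $H_0^4E=H_0^3E^2=0$. Expanding $L_0^5=0$, we find $H_0^5=16^3\alpha$ with $\alpha\in\Z$ and $7\alpha\equiv10\beta\pmod{16}$. Modulo 16 this gives
$$
\alpha\equiv6\beta,\qquad L_0^4H_0/16^3\equiv10\beta,\qquad L_0^3H_0^2/16^3\equiv9\beta .
$$
If $\dim Z=3$, then $L_0^4H_0=0$, so $8\mid\beta$. If $\dim Z=4$, then $L^3K_{X/Z}^2=0$, as one sees on the ruled surface over a general complete intersection curve. This reads $L_0^3H_0^2=(16s-2)L_0^4H_0$, so $16\mid29\beta$. In both cases $16\mid\alpha$, and therefore $A:=H^5\geq1/16$.

The conditions $\Phi(7)=0$ and $\Phi(8)=1$ give $\Phi(t)=t(t^2-49)(A(t^2-64)+1)/120$. So $q(t):=\chi(-tL)$ satisfies
$$
q(0)=1,\qquad q(1)=\tfrac25(63A-1)>1,\qquad q(2)=\tfrac{13}{20}(1-28A)<0 .
$$
Since $q(t)\to+\infty$ as $t\to-\infty$, the derivative $q'$ has two zeros less than 2. The symmetry $q(16s-t)=\pm q(t)$ gives two more. But $q$ has degree at most 4.
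\end{proof}

\begin{prop}\label{divdiv}
If $\pi$ and $\varphi$ are both of type $(4,2)$, then $X$ has no $K$-line.
\end{prop}
\begin{proof}
We have $E_1=e_1H-L$ and $E_2=e_2L-H$ with positive integers $e_1,e_2$. Let $\Phi$ and $\Psi$ be the odd quintics attached to $\pi$ and $\varphi$. By (\ref{phi}),
\begin{equation}\label{match}
\begin{gathered}
\Psi(e_2+1)=\Phi(e_1+1)=1,\qquad \Psi(e_2)=\Phi(1),\\
\Psi(e_2-1)=\Phi(1-e_1),\qquad \Psi(1)=\Phi(e_1).
\end{gathered}
\end{equation}
The integer $m$ is the index of $\Pic(X)$ in $\Z H\oplus\Z L$, so it is the same for both contractions. By (\ref{lattice}), $m=2k$ and $e_i=\iota_ik-1$ with $\iota_i$ odd. By Kodaira vanishing, $\Phi(e_1+1-jm)=0$ for $0<j<\iota_1$, and similarly for $\Psi$. Hence $\iota_i\in\{1,3,5\}$. The class $E_2+e_2E_1=(e_1e_2-1)H$ is integral, so $m$ divides $e_1e_2-1$. Therefore the $e_i$ are odd and prime to $m$, and $k$ is even.

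\medskip
{\it Case $e_1=e_2=e$.} We have $e>1$, since $E_1+E_2\not\equiv0$. The odd quintic $\sigma=\Phi+\Psi$ vanishes at $e-1$, so $\sigma(t)=t(t^2-(e-1)^2)(\alpha t^2+\beta)$. From $\sigma(e)=\sigma(1)$ we get $3\beta=-(2e^2+e+2)\alpha$. Then $\sigma(e+1)=2$ gives
$$
H^5+L^5=120\alpha=\frac{180}{e(e+1)(e^2+5e+1)} .
$$
This becomes an integer when multiplied by $m^5$, and $m$ divides $2(e+1)$. So $e$ divides 45. The number $e^2+5e+1$ is odd and congruent to $-3$ modulo $e+1$, so it has the form $3^j$ or $5\cdot3^j$. But its values for $e=3,5,9,15,45$ are $25,51,127,301,2251$.

\medskip
{\it Case $e_1>e_2$.} A common divisor of $e_1$ and $e_2$ is odd and divides $\iota_1-\iota_2\in\{2,4\}$, so they are coprime. Every odd quintic $\Psi$ satisfies the following identity in $e$, as one checks on $t$, $t^3$ and $t^5$:
\begin{multline}\label{ident}
(e-1)(e-2)(2e-1)\Psi(e+1)-4e(e^2-4)\Psi(e)\\
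+(e+1)(e+2)(2e+1)\Psi(e-1)=4(4e^2-1)\Psi(1).
\end{multline}
The three coefficients on the left add up to $30e$. Put $N=120m^5$, so that $N\Phi\in\Z[t]$. Modulo $e_1$ we have $N\Phi(1)\equiv N\Phi(1-e_1)\equiv N$ and $N\Phi(e_1)\equiv0$. Taking $e=e_2$ in (\ref{ident}) and using (\ref{match}), we see that $e_1$ divides $30e_2N$, and hence 225. As $e_1$ is $3k-1$ or $5k-1$, this forces $k=2$. Three pairs $(e_1,e_2)$ remain.

For $(5,1)$, we have $\Phi(2)=0$ and $\Phi(4)=-\Psi(0)=0$. So $\Phi$ is a multiple of $t(t^2-4)(t^2-16)$. This contradicts $\Phi(1)=\Psi(1)=\Phi(5)$.

For $e_1=9$, we have $\Phi(t)=t(t^2-4)(t^2-36)/61440$. The pair $(9,1)$ would require $\Phi(8)=0$. For $(9,5)$, identity (\ref{ident}) becomes
$$
108=420\,\Phi(1)+462\,\Phi(8)+396\,\Phi(9).
$$
This is false, because the three values of $\Phi$ are positive and $\Phi(9)>1/2$.
\end{proof}

\begin{prop}\label{ranktwo}
A Fano 5-fold with $\rho=2$ and $\ell\geq2$ has no $K$-line if it has a ray of fiber type or has no small ray.
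\end{prop}
\begin{proof}
Lemma \ref{point} covers types $(4,0)$ and $(5,1)$. Type $(4,1)$ cannot be paired with $(5,2)$ or $(4,1)$, since 3-dimensional fibers of the two contractions would meet in a curve. All other pairs are covered by Propositions \ref{allfiber}--\ref{divdiv}.
\end{proof}

\section{Case of Fano 5-folds with larger Picard number}\label{three}

In this section $n=5$ and $\rho(X)\geq3$. By Lemma \ref{point}, no elementary contraction sends a divisor to a point.

We shall use the following observation. Let $\Delta$ be a prime divisor with $N_1(\Delta,X)\subset\Lambda_{12}$ which is positive on a third ray $R_3$. Then $\pi_3$ is finite on $\Delta$, so it is a smooth $\PP^1$-fibration. Moreover $\Delta$ dominates the Fano 4-fold $Y_3$. Hence $\rho(X)=3$, and $\NE(Y_3)$ is spanned by the images of $R_1$ and $R_2$.

\begin{lem}\label{pos}
Let $R_1$ be non-small, and let $D\subset Y_1$ be a prime divisor whose curves all lie in the image of a ray $R_2$. Then $\pi_1^*D$ is positive on some ray other than $R_1$ and $R_2$.
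\end{lem}
\begin{proof}
The variety $Y_1$ is $\Q$-factorial. Its extremal rays are images of rays of $X$ and can be contracted. One of them is positive on $D$. If it were the image of $R_2$, its contraction would send the relatively ample divisor $D$ to a point. By the negativity lemma the target would be a point, whereas $\rho(Y_1)\geq2$.
\end{proof}

\begin{lem}\label{big}
Suppose that $R_2$ is of fiber type and that a birational ray $R_1$ has a fiber component $F$ of dimension 3. Then $X$ has no $K$-line.
\end{lem}
\begin{proof}
Since $\rho(Y_2)\geq2$, the 3-fold $\pi_2(F)$ is a divisor in $Y_2$. By Lemma \ref{pos}, its pull-back is positive on a third ray $R_3$, and the observation applies. The divisor $\pi_3(F)\subset Y_3$ is sent to a point by the ray coming from $R_1$, so it is positive on the image of $R_2$. Hence the observation also applies with $R_2$ and $R_3$ exchanged. In particular, every curve has class $\sum_{i=1}^3x_if_i$ with all $x_i\geq0$.

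The image of $R_2$ defines a conic bundle $Y_3\to W$. A general fiber of $X\to W$ has two smooth $\PP^1$-fibrations, so it is $\PP^1\times\PP^1$. Thus the general conic is $\pi_{3*}f_2$. By continuity all the conics are irreducible, so $Y_3\to W$ is smooth. Lemma \ref{point} (i), applied to $Y_3$, shows that $2x_2\in\Z$. By symmetry $2x_3\in\Z$. For a $K$-line, $x_1\deg f_1+2x_2+2x_3=1$ is thus a sum of non-negative integers. So the $K$-line is extremal, a contradiction.
\end{proof}

\begin{lem}\label{section}
Suppose that a prime divisor $\Delta$ with $N_1(\Delta,X)\subset\Lambda_{12}$ is positive on a third ray $R_3$. Then $X$ has no $K$-line.
\end{lem}
\begin{proof}
The observation applies; put $Y=Y_3$. By Lemma \ref{big}, we may assume that all birational rays are of type $(4,2)$. For a non-constant map $\PP^1\to Y$, the pull-back of $X$ is a Hirzebruch surface $\Sigma=\mathbb{F}_e$. Its minimal section $\sigma$ satisfies $K_{X/Y}\cdot\sigma=e$ and $-K_Y\cdot\sigma=\deg\sigma+e$.

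Take first a rational curve in the image of $R_i$, for $i=1$ or 2. The components of $\Delta|_\Sigma$ have classes in $R_i$. By extremality they are minimal sections, so $[\sigma]\in R_i$. This shows that $\ell(Y)\geq2$, and so $i(Y)\geq2$ by the theorem for 4-folds. If $e>0$, then $\Delta\cdot\sigma\leq-e<0$. In that case $\Delta=E_i$, and $e\leq-E_i\cdot\sigma=\frac12\deg\sigma$. Therefore $K_{X/Y}\cdot C\leq\frac12\deg C$ for all curves $C$ in $\Lambda_{12}$.

Now take the map given by a $K$-line $\Gamma$. For degree reasons $\Gamma$ is a minimal section, and $e\geq1$ because $i(Y)\geq2$. The components of $\Delta|_\Sigma$ lie in $R_1+R_2$, where $K_{X/Y}$ is non-negative. On $\mathbb{F}_e$ with $e\geq1$, the only irreducible curve with this property is $\sigma$. So $\Gamma\subset\Delta$, and $e\leq1/2$, a contradiction.
\end{proof}

\begin{prop}\label{noline}
A Fano 5-fold with $\ell\geq2$ has no $K$-line if it has a ray of fiber type or has no small ray.
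\end{prop}
\begin{proof}
We use induction on the Picard number. The case $\rho=1$ is trivial and the case $\rho=2$ is Proposition \ref{ranktwo}. Let $\rho(X)\geq3$, and suppose that $X$ has a $K$-line. By Lemma \ref{big} and the hypothesis, there is no small ray. By Proposition \ref{allfiber} there is a divisorial ray. Let $R_1$ be any such ray, and put $E=E_1$ and $S=\pi_1(E)$.

{\it Step 1. $N_1(E,X)$ is contained in no $\Lambda_{1j}$.} Otherwise, by Lemma \ref{section}, $R_j$ is the only ray positive on $E$. If it is of fiber type, $E$ dominates $Y_j$ and $\rho(X)=2$. If it is divisorial, $E\cap E_j$ dominates $\pi_j(E_j)$, so $N_1(E_j,X)\subset\Lambda_{1j}$. By Lemma \ref{section}, neither $E$ nor $E_j$ is positive on a third ray. This contradicts Lemma \ref{pos} for $D=\pi_1(E_j)$.

Consequently no subvariety of $E$ of dimension $\dim S$ is sent to a point by another elementary contraction. In particular:
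\begin{itemize}
\item $E$ is non-negative on all other rays, and is positive on a divisorial ray $R_j\neq R_1$ whenever $E\cap E_j\neq\emptyset$;
\item if $E\cdot R_j>0$, the fibers of $\pi_j$ have dimension at most $\dim S\leq2$.
\end{itemize}
All fibers of $\pi_1$ have dimension at most 2. If there is a ray of fiber type, this is Lemma \ref{big}. If not, $E$ is positive on a divisorial ray $R_j$; then $E_j\cdot R_1>0$, and we apply the second point to $E_j$. By (F), $Y_1$ is smooth and $\pi_1$ blows up the smooth surface $S$. Write $F_s=\pi_1^{-1}(s)$.

{\it Step 2. If $E\cdot R_j>0$, then $R_j$ is of type $(5,4)$ or $(4,2)$, and $E\cdot f_j=1$.} In type $(5,3)$, the pull-back of the divisor $\pi_j(F_s)$ would contradict Lemmas \ref{pos} and \ref{section}. Let $V_j$ be the 4-dimensional family of the curves $f_j$. Suppose that its general member meets $E$ in two points. By Lemma \ref{bb}, the members then join general pairs of fibers $F_s$, $F_{s'}$. So $\pi_j^{-1}(\pi_j(F_s))\cap E$ dominates $S$ for general $s$, contrary to Step 1.

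Thus the general member meets $E$ in one point, which suffices in type $(5,4)$. In type $(4,2)$, we must exclude that $E$ and $E_j$ are tangent along the component of their intersection containing this point. If they were, their normal bundles would agree there. But that component contains lines $f_j$, on which $E$ and $E_j$ have opposite signs.

{\it Step 3. Exactly one ray is positive on $E$, and it is of type $(5,4)$.} For $R_j$ as in Step 2, the intersection point with $E$ defines a rational map $V_j\dashrightarrow S$. It is dominant: in type $(4,2)$ this is because $E_j$ contains no $F_s$. Its general fiber is thus a surface. By Lemma \ref{bb}, the corresponding curves sweep out a 3-fold $T_j(s)\subset Y_1$ through $s$. All curves in $T_j(s)$ lie in the image of $R_j$.

For two different rays, these 3-folds would meet in a curve, since $Y_1$ is smooth. This would make three extremal rays linearly dependent. So there is a unique positive ray, say $R_2$. If it were divisorial, the same would apply to $E_2$, and $E+E_2$ would be trivial on all rays. Hence $R_2$ is of type $(5,4)$.

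{\it Step 4.} We now have $E\cdot f_1=-1$, $E\cdot f_2=1$, and $E$ is trivial on the other rays. So $Y_1$ is Fano. It has no small ray, since its rays are images of rays of $X$ whose loci are $X$ or divisors different from $E$. A $K$-line $\Gamma\subset X$ satisfies $|E\cdot\Gamma|\leq1/2$. Hence $E\cdot\Gamma=0$, and $\Gamma$ maps to a $K$-line of $Y_1$.

By induction, some extremal ray of $Y_1$ contains a $K$-line. By (A) we can choose it not contained in $S$. It is then disjoint from $S$, because its strict transform has positive degree. We obtain a $K$-line $\Gamma\subset X$ with $E\cdot\Gamma=0$, lying in a face $R_1+R_j$. Since $\Gamma$ is not extremal, $j=2$ and $\Gamma\equiv(f_1+f_2)/4$.

Let $X\to W$ contract this face. The 3-folds $T_2(s)$ cover a dense subset of $Y_1$, so $\dim W\leq2$. If $W$ were a curve, a general fiber would contradict Lemma \ref{section}. So a general fiber $X_w$ is a smooth 3-fold, on which $\pi_2$ is a smooth $\PP^1$-fibration. It contains a plane $F_s$, which is a section because $E\cdot f_2=1$. By adjunction, $F_s$ has normal bundle $\OO(-1)$ in $X_w$. Therefore $K_{X/Y_2}\cdot f_1=1$, and $K_{X/Y_2}\cdot\Gamma=-1/4$. This is impossible, since $K_{Y_2}$ is Cartier.
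\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The equality is clear if $\rho(X)=1$ or $\ell(X)=1$, so we keep our standing assumptions. By Proposition \ref{allfiber}, we may assume that $X$ has a birational ray $R_1$. For $n=4$ we conclude by \cite{T} Theorem 1. For $n=5$, Proposition \ref{noline} gives $i(X)\geq2$, which finishes the case $\ell(X)=2$.

Let $n=5$ and $\ell(X)\geq3$. By (B) and Lemma \ref{point}, $R_1$ has type $(4,1)$ and length 3, so $\ell(X)=3$. By \cite{AO} Theorem 5.1, such a contraction is the blow-up of a smooth 5-fold along a smooth curve. Let $E$ be its exceptional divisor and $F=\PP^3$ a non-trivial fiber. A ray $R_2$ with $E\cdot R_2>0$ has fibers of dimension at most 2. By (B), its contraction $X\to Z$ is of type $(5,3)$ with $\lambda_2=3$. Since $F\to Z$ is finite and surjective, $\rho(X)=2$. Lemma \ref{bb} gives $E\cdot f_2=1$.

In the notation of Section \ref{two}, $-K_X=3H+3L$ and $E=H-L$. The equality (\ref{Lzero}) holds, as its proof did not use a $K$-line. Write $-K_Z=rL$. Since $L|_F=\OO(1)$, the number $r$ is an integer, and $r\geq4$ by the ramification formula for $F\to Z$. So $r\in\{4,7\}$ by Lemma \ref{root}.

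A rational curve $\Gamma$ of degree 2 would satisfy $|E\cdot\Gamma|\leq2/3$. Then $E\cdot\Gamma=0$ and $L\cdot\Gamma=1/3$, so $-K_Z\cdot\Gamma=r/3$ would not be an integer. Therefore $i(X)=3=\ell(X)$. \qed

\end{document}
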